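\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathrm F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bF}{\mathbf F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bE}{\mathbf E}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\boldsymbol\eta}
\newcommand{\cF}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{\bf\large Approximate Factor Models without Weak Dependence or Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
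\maketitle

\begin{abstract}
We study approximate factor models for $p$ series observed over $T$ periods, in which the idiosyncratic component is a vector autoregression with weakly dependent innovations and bounded average variance. Its transition matrices are unknown, may be dense, and need only be bounded in operator norm. The idiosyncratic covariance may therefore have many diverging eigenvalues, even larger than those of the factors. We show that one ridge-weighted eigendecomposition recovers the number of factors and the loading space once the factor strength exceeds the order $1+p/T$, and that no test can detect a factor below this order. Under standard conditions on the factors and a condition that random loadings satisfy, the loading space is estimated at the same minimax rate as under weak dependence. For strong factors, the minimax mean squared error of the common component is $1/T+1/p+\min\{\nu/p,T^{-1/2}\}$, where $\nu$ measures the largest idiosyncratic eigenvalue. With Gaussian autoregressive factors and $\sqrt T/p\to0$, we also obtain root-$T$ confidence regions for all but a vanishing fraction of the loadings. None of this requires estimating the transition matrices, and $p$ may be far larger than $T$.
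\end{abstract}

\section{Introduction.}

A factor model explains the co-movement of many time series by a few latent variables. It takes the form
\begin{equation}\label{afm}
X_t=\Lambda f_t+u_t ,
\end{equation}
with observations $X_t\in\R^p$, factors $f_t\in\R^K$, loadings $\Lambda\in\R^{p\times K}$ and idiosyncratic component $u_t$. Since Chamberlain and Rothschild (1983), the two terms have been told apart by size: the factors generate $K$ diverging covariance eigenvalues, while those of $u_t$ stay bounded. Weak dependence of this kind underlies the selection of $K$ (Bai and Ng, 2002), the distribution theory of principal components (Bai, 2003) and its extension to weaker loadings (Bai and Ng, 2023). The generalized dynamic factor model imposes the same restriction on the spectral density (Forni et al., 2000).

The restriction fails when idiosyncratic shocks travel between units. Suppose that
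\begin{equation}\label{var}
u_t=B_1u_{t-1}+\dots+B_du_{t-d}+\epsilon_t .
\end{equation}
Even with white noise $\epsilon_t$ and a network of bounded degree, the covariance of $u_t$ can have diverging eigenvalues (Mlikota, 2026). Principal components then report propagated shocks as factors. Separating the two is a central question about aggregate fluctuations (Acemoglu et al., 2012). Foerster et al.\ (2011) do so by filtering the data through an observed input--output matrix.

When the network is unknown, the usual approach is to assume it sparse and estimate it. Lin and Michailidis (2019) write \eqref{afm}--\eqref{var} in the lag-adjusted form
\begin{equation}\label{lag}
X_t=\Lambda F_t+A_1X_{t-1}+\dots+A_DX_{t-D}+e_t
\end{equation}
and combine $\ell_1$ and nuclear norm penalties. Their error bound requires $T\gtrsim p$ and a spikiness constraint, and it grows with the largest eigenvalue of the spectral density. Miao et al.\ (2023) obtain consistent selection of $K$ and oracle properties in this model, again under sparsity. Krampe and Margaritella (2021) and Barigozzi et al.\ (2024) fit a sparse autoregression after removing the factors, and keep the idiosyncratic eigenvalues bounded. Diverging idiosyncratic eigenvalues have been allowed when the factors dominate them (Barigozzi and Cho, 2020), or when $u_t$ is serially uncorrelated and the factors are not (Gao and Tsay, 2022).

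This paper shows that neither weak dependence of $u_t$ nor sparsity is needed. Let $\theta$ be the smallest eigenvalue of $\Lambda^\top\Lambda$, so that strong factors have $\theta\asymp p$. For unknown transition matrices of bounded operator norm, we prove the following.
\begin{itemize}
\item[--] The number of factors and the loading space are consistently estimable once $\theta/(1+p/T)\to\infty$, for every loading matrix. The order $1+p/T$ cannot be improved.
\item[--] Under further conditions stated below, the minimax squared error for the loading space is $p/(T\theta)+\theta^{-2}$. Strong correlation does not change this rate.
\item[--] Under the same conditions, the minimax mean squared error for the common component is
\[
\frac1T+\frac1p+\min\Big\{\frac\nu p,\sqrt{\frac{\theta}{pT}}\Big\},
\]
where $\nu$ measures the largest idiosyncratic eigenvalue. Strong correlation has a cost here, but the cost stops growing at $\nu=\sqrt{p\theta/T}$.
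\item[--] For strong Gaussian autoregressive factors, root-$T$ inference on almost all loadings is possible under Bai's (2003) condition $\sqrt T/p\to0$.
\end{itemize}

The idea is to separate the two terms in \eqref{afm} by predictability. A large idiosyncratic mode takes time to build up, so it is close to a bounded linear function of past observations. A factor receives a large new shock in every period. A ridge regression on the past removes all modes of the first kind in operator norm, and leaves a fixed fraction of each factor. The regression need not estimate its coefficients consistently, or even predict consistently.

Several ingredients have precedents. Eigenvalues of autoregression residuals are used to count shocks by Bai and Ng (2007) and Amengual and Watson (2007), under weak dependence. Greenaway-McGrevy et al.\ (2012) prewhiten by scalar filters. Lyu and Yuan (2025) study principal components with temporal weights, and Bai and Liao (2013) use cross-sectional weights built from a sparse covariance estimate. The closest procedure is that of Bing et al.\ (2022), who apply principal components to the residuals of a ridge and group-lasso regression with independent observations. Their analysis goes through the prediction error of that regression, which need not vanish here. Our martingale arguments use recursive residuals, as in Brown et al.\ (1975) and Lai and Wei (1982).

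Section 2 gives the assumptions and the estimators. Section 3 states the upper bounds, the lower bounds and the limit theorem. Section 4 gives an example and Section 5 concludes.

\medskip\noindent{\em Notation.} We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\F$ for the Frobenius norm, and $\sigma_k$ for the $k$th largest singular value. Processes are indexed by $t\in\mathbb Z$, and $X_{1-D},\dots,X_T$ are observed. The matrix $\bX_j$ has rows $X_{t-j}^\top$ for $t=1,\dots,T$. We put $\bX=\bX_0$ and $\bX_-=[\bX_1,\dots,\bX_D]$, and do the same for other processes. The columns of $V\in\R^{p\times K}$ are an orthonormal basis of the column space of $\Lambda$, with $P=VV^\top$ and $P^\perp=I-P$. Finally, $\omega=1+p/T$, and $\theta=\infty$ if $K=0$.

\section{Problem Formulation and Estimation.}

The integers $K,d,D$ and a constant $C_0\ge1$ are fixed. All processes are adapted to a filtration $(\cF_t)$. They need not be stationary.

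\begin{definition}
A process $F_t$ has \emph{non-degenerate innovations} if $\eta_t=F_t-\E(F_t\mid\cF_{t-1})$ satisfies $\E(\eta_t\eta_t^\top\mid\cF_{t-1})\succeq C_0^{-1}I$ and $\E\|\eta_t\|^4\le C_0$ for all $t$.
\end{definition}

The predictable part of such a process is unrestricted. For the lag-adjusted model \eqref{lag} we assume only the following.
\begin{itemize}
\item[(L)] $\|A_j\|\le C_0$, $\E\|X_t\|^2\le C_0p$, $\E\|\bE\|^2\le C_0(T+p)$, and $F_t$ has non-degenerate innovations.
\end{itemize}
The bound on the error matrix $\bE$ is the usual weak dependence condition. It holds, for example, for any centered stationary Gaussian process with bounded spectral density. The errors may be correlated with the factors and with the past.

For the approximate factor model \eqref{afm}--\eqref{var}, the basic assumptions are these.
\begin{itemize}
\item[(A1)] $\|B_j\|\le C_0$, $\E\|u_t\|^2\le C_0p$, and $\E\|\boldsymbol\epsilon_j\|^2\le C_0(T+p)$ for $0\le j\le D$.
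\item[(A2)] $f_t$ has non-degenerate innovations, $\E\|f_t\|^2\le C_0$, and $\|\Lambda\|^2\le C_0p$.
\end{itemize}
Weak dependence is thus imposed on $\epsilon_t$ and not on $u_t$. The classical model is the case $B_j=0$. We measure the strength of the idiosyncratic correlation by a number $\nu\ge1$ such that
\begin{equation}\label{nu}
\E\|\bU\|^2\le C_0(\nu T+p).
\end{equation}
Weak dependence corresponds to $\nu=1$. By (A1), the value $\nu=p$ imposes no restriction.

The sharp rates use two more conditions. Here $\bF_j$ is built from $f_t$.
\begin{itemize}
\item[(A3)] $\{f_t\}$ is independent of $\{u_t\}$, $\E(\bF_j\bF_j^\top)\preceq C_0I_T$ for $0\le j\le D$, and $\|\Lambda\|^2\le C_0\theta$.
\item[(A4)] Some $W\in\R^{p\times K}$ satisfies $W^\top V=I_K$, $\|W\|\le C_0$ and $\E\|W^\top u_t\|^2\le C_0$ for all $t$.
\end{itemize}
The moment condition in (A3) holds for centered factors with bounded spectral density. If $u_t$ has covariance $\Sigma_u\succeq C_0^{-1}I$, then (A4) is equivalent, up to constants, to $V^\top\Sigma_u^{-1}V\succeq C_0^{-1}I$. It says that generalized least squares with \emph{known} $\Lambda$ and $\Sigma_u$ would have its usual accuracy. Dispersion in the loadings is enough for this.

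\begin{lemma}\label{lem:random}
Let $u_t$ be covariance stationary with $\E\|u_t\|^2\le C_0p$. Let the rows of $\Lambda$ be, up to a common scale factor, independent draws from a fixed law with finite fourth moments, positive definite covariance and any mean, independent of $\{u_t\}$. Then, with probability tending to one as $p\to\infty$, {\rm(A4)} holds with a constant depending only on that law and $C_0$.
\end{lemma}

\subsection{Estimation through two ridge regressions.}

The procedure takes a number of lags $D$ and a threshold $\tau$. Its last target is the factor hyperplane $\Theta=\bF\Lambda^\top$, the matrix of common components in \eqref{afm}.

\medskip\noindent\textbf{Step 1 (number of factors and loading space).} Form
\[
M=\big(I_T+\bX_-\bX_-^\top/p\big)^{-1},\qquad \wh S=\bX^\top M\bX/T ,
\]
and let $\wh\mu_1\ge\wh\mu_2\ge\cdots$ be the eigenvalues of $\wh S$. Set $\wh K=\#\{k:\wh\mu_k>\tau\}$. Collect the leading $\wh K$ eigenvectors in $\wh V$, and put $\wh P=\wh V\wh V^\top$.

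\medskip\noindent\textbf{Step 2 (common component).} Set $\bY=\bX(I-\wh P)$, $\rho=T+(Tp\,\wh\mu_{\wh K})^{1/2}$, and
\[
\wh\Theta=\big(I_T+\bY\bY^\top/\rho\big)^{-1}\bX\wh P ,
\]
with $\wh\Theta=0$ if $\wh K=0$.

\medskip
Both steps are ridge regressions. For every $w\in\R^p$,
\begin{equation}\label{ridge}
Tw^\top\wh Sw=\min_b\big\{\|\bX w-\bX_-b\|^2+p\|b\|^2\big\},
\end{equation}
so Step 1 looks for directions that the past cannot explain with a coefficient of moderate norm. Step 2 regresses the projected panel $\bX\wh P$ on the remaining directions and keeps the residual. This removes the idiosyncratic modes that overlap with the loadings. The procedure does not use $\nu$.

\section{Theoretical Properties.}

We first treat the lag-adjusted model, then reduce the approximate factor model to it. Lower bounds and inference follow. All proofs are in the appendices.

In Theorems \ref{thm:lag} and \ref{thm:afm}, $\alpha\in(0,1)$ is arbitrary and $C$ is a sufficiently large constant depending only on $(\alpha,C_0,K,d,D)$. The threshold satisfies
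\begin{equation}\label{signal}
C\omega\le\tau\le\theta/C .
\end{equation}
For strong factors, $\tau=\sqrt{p\omega}$ works whenever $p,T\to\infty$, at any relative speed.

\subsection{Error Bounds for the Lag-Adjusted Model.}

The main probabilistic step is that a ridge regression cannot remove an innovation, however many regressors it has and however correlated they are.

\begin{lemma}\label{lem:energy}
Let $F_t$ have non-degenerate innovations. Let $z_t$ be $\cF_{t-1}$-measurable vectors of any dimension with $\E\|z_t\|^2\le C_0$. There is $C'=C'(\alpha,C_0)$ such that, if $\E\|\bF\|_\F^2\le T^2/C'$, then with probability at least $1-\alpha$,
\[
\bF^\top(I+\bZ\bZ^\top)^{-1}\bF\succeq (T/C')\,I .
\]
\end{lemma}

\begin{theorem}[Number of factors and loading space]\label{thm:lag}
Consider model \eqref{lag} under {\rm(L)} and \eqref{signal}. With probability at least $1-\alpha$, we have $\wh K=K$, $\wh\mu_{K+1}\le C\omega$ and, if $K\ge1$,
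\[
\wh\mu_K\ge\theta/C,\qquad \|\wh P-P\|^2\le C\omega/\theta .
\]
\end{theorem}

Model \eqref{lag} is unchanged if a linear function of the lags is moved between $\Lambda F_t$ and the autoregressive term, as Lin and Michailidis (2019) point out. The targets $K$ and $P$ are invariant under this change.

\subsection{Error Bounds for the Approximate Factor Model.}

Applying the filter in \eqref{var} to \eqref{afm} creates the extra factors $B_j\Lambda f_{t-j}$, so it can raise their number to $(d+1)K$. The next lemma shows that a few more lags always eliminate them.

\begin{lemma}\label{lem:reduce}
Assume {\rm(A1)--(A2)} and $D\ge(K+1)d$. Then \eqref{afm}--\eqref{var} can be written in the form \eqref{lag} with the same $\Lambda$, and {\rm(L)} holds with a constant depending only on $(C_0,K,d,D)$.
\end{lemma}

\begin{theorem}[Rates under arbitrarily strong correlation]\label{thm:afm}
Consider \eqref{afm}--\eqref{var} with $D\ge(K+1)d$, and assume \eqref{signal}.
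\begin{itemize}
\item[(a)] Under {\rm(A1)--(A2)}, the conclusions of Theorem \ref{thm:lag} hold.
\item[(b)] Under {\rm(A1)--(A4)} and \eqref{nu}, with $K\ge1$, with probability at least $1-\alpha$,
\begin{align}
\|\wh P-P\|^2&\le C\,r_P,& r_P&:=\frac p{T\theta}+\frac1{\theta^2},\label{rateP}\\
\frac1{Tp}\|\wh\Theta-\Theta\|_\F^2&\le C\,r_\Theta,& r_\Theta&:=\frac1T+\frac1p+\min\Big\{\frac\nu p,\sqrt{\frac\theta{pT}}\Big\}.\label{rateT}
\end{align}
\end{itemize}
\end{theorem}

Part (a) places no restriction on the position of $\Lambda$ relative to the $B_j$. In part (b), $r_\Theta$ is the classical rate $1/T+1/p$ when $\nu=1$, and it never exceeds the order $1/p+T^{-1/2}$. By comparison, projecting the data on the \emph{true} loading space leaves the error $\bU P$, whose mean square can be of order $\nu/p$. That error does not vanish when $\nu\asymp p$.

\begin{remark}
The errors $\epsilon_t$ may be serially correlated, so differencing preserves the form of the model. Unit roots and cointegration in $u_t$ can therefore be handled by working with $X_t-X_{t-1}$, provided the differences satisfy the moment bounds. The cointegration rank is not needed.
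\end{remark}

\subsection{Minimax Lower Bounds.}

One factor and one lag suffice to show optimality. Let $\mathcal M(\theta,\nu)$ be the class of Gaussian models \eqref{afm}--\eqref{var} with $K=d=1$ and $\theta\le\|\Lambda\|^2\le C_0\theta$ that satisfy (A1)--(A4) and \eqref{nu}. Let $\mathcal M_0$ be the class of Gaussian models with $K=0$ and $d=1$ that satisfy (A1) and \eqref{nu} with $\nu=1$.

\begin{theorem}[Optimality]\label{thm:lower}
Let $C_0$ exceed a suitable absolute constant. There are $c>0$ and $T_0$, depending only on $D$, such that the following hold when $\min(T,p)\ge T_0$.
\begin{itemize}
\item[(a)] If $0<\theta\le c\omega$, the worst-case error probabilities of any test of $\mathcal M_0$ against $\mathcal M(\theta,1)$ sum to at least $0.9$.
\item[(b)] If $\omega\le\theta\le p$ and $\nu\ge1$, then for all estimators $\wt P$ and $\wt\Theta$,
\[
\sup_{\mathcal M(\theta,1)}\mathbb P\big(\|\wt P-P\|^2\ge c\,r_P\big)\ge\frac1{20},\qquad
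\sup_{\mathcal M(\theta,\nu)}\mathbb P\Big(\frac{\|\wt\Theta-\Theta\|_\F^2}{Tp}\ge c\,r_\Theta\Big)\ge\frac1{20}.
\]
\end{itemize}
\end{theorem}

The upper and lower bounds agree up to constants, with no logarithmic gap. The bound for $P$ is proved with $B_1=0$, so strong correlation costs nothing there. The term $p/T$ in the threshold and the last term of $r_\Theta$ are proved with $\epsilon_t\sim\mathcal N(0,I_p)$ and a nilpotent $B_1$. They are caused by the unknown propagation, and not by correlated innovations or near unit roots.

\subsection{Inference on the Loadings.}

Let $\mathcal C$ be the lower triangular Cholesky factor of $M^{-1}$, and let $\bR=\mathcal C^{-1}\bX$ be the matrix of recursive residuals. Fit a VAR($D$) by least squares to the rows of $\wh\bF=\wh\Theta\wh V/\sqrt p$, with pre-sample values set to zero. Let $\wh\be$ be its residual matrix, normalized so that $\wh\be^\top\wh\be=TI$. With $\iota_i$ the $i$th coordinate vector, define
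\[
\wh\lambda_i=\wh\be^\top\bR\iota_i/T,\qquad \wh\sigma_i^2=\|\bR(I-\wh P)\iota_i\|^2/T .
\]
We write $\lambda_i=\Lambda^\top\iota_i$ and add one assumption.
\begin{itemize}
\item[(A5)] $\theta\ge p/C_0$, and $f_t=\sum_{j=1}^D\Phi_jf_{t-j}+\eta_t$ with $\eta_t\sim\mathcal N(0,I_K)$ independent of $\{f_s\}_{s<t}$. Each coordinate $u_{it}$ has non-degenerate innovations and $\E u_{it}^2\le C_0$.
\end{itemize}

\begin{theorem}[Root-$T$ inference]\label{thm:clt}
Assume {\rm(A1)--(A5)}, $K\ge1$ and $D\ge(K+1)d$. Let $p,T\to\infty$ with $\sqrt T/p\to0$, $\tau/\omega\to\infty$ and $\tau/p\to0$. There are random $K\times K$ matrices $H$ with $\|H\|+\|H^{-1}\|=O_P(1)$, and nonrandom sets $\mathcal I\subset\{1,\dots,p\}$ with $|\mathcal I|/p\to1$, such that, uniformly over $i\in\mathcal I$,
\[
\frac{T\,\|\wh\lambda_i-H\lambda_i\|^2}{\wh\sigma_i^2}\ \Rightarrow\ \chi^2_K,\qquad \wh\sigma_i+\wh\sigma_i^{-1}=O_P(1).
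\]
\end{theorem}

As usual, the loadings are identified only up to the common matrix $H$. The studentization needs no long-run variance estimator, and $u_t$ need not be Gaussian.

\section{An Illustration.}

The following network is taken from Mlikota (2026, Remark 3). Place the $p=2^{J+1}-1$ units on a complete binary tree of depth $J$. Each unit other than the root follows its parent $\pi(i)$:
\[
u_{it}=\beta u_{\pi(i),t-1}+\epsilon_{it},\qquad \tfrac12<\beta^2<1 ,
\]
and the root equals its own shock. The $\epsilon_{it}$ are independent standard normal. Then $\|B_1\|=\sqrt2\,|\beta|$ and every variance is at most $1/(1-\beta^2)$, so (A1) holds.

The columns of $B_1^h$ indexed by the $2^{J-h}$ units at depth $J-h$ have disjoint supports and squared norm $(2\beta^2)^h$. Since $\Sigma_u\succeq B_1^h(B_1^h)^\top$, the covariance has at least $2^{J-h}$ eigenvalues of size at least $(2\beta^2)^h$, for every $h\le J$. The same columns of $(I-zB_1)^{-1}$ also have disjoint supports. Hence $2\pi$ times the spectral density obeys the same bound at every frequency. The top eigenvalue is at least of order $p^\gamma$, where $\gamma=\log_2(2\beta^2)$ can be arbitrarily close to one.

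Now add a serially independent Gaussian factor with random loadings and strength $\theta\asymp p^{\gamma/2}$, and take $T=p$. A diverging number of idiosyncratic eigenvalues are of larger order than $\theta$, in both the static and the dynamic sense. Theorem \ref{thm:afm} still gives $\wh K=1$, $\|\wh P-P\|^2=O_P(1/\theta)$ and $\|\wh\Theta-\Theta\|_\F^2/\|\Theta\|_\F^2=O_P(\theta^{-1/2})$.

\section{Discussion.}

For autoregressive idiosyncratic errors, the bounded eigenvalue condition can be moved from the errors to their innovations. The number of factors and the loadings are then recovered without learning the network. The common component pays a price, which we have determined up to constants.

The results have limits. They say nothing about estimating the $B_j$, which needs further structure when $p>T$. The operator norm bound excludes dominant units, whose shocks may be counted as factors. The sharp rates rely on (A3)--(A4), and Theorem \ref{thm:clt} assumes Gaussian factor shocks and leaves out $o(p)$ series. We do not know the minimax rate for $\Theta$ without (A4).

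\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Acemoglu, D., Carvalho, V., Ozdaglar, A. and Tahbaz-Salehi, A. (2012). The network origins of aggregate fluctuations. \emph{Econometrica} 80.

Amengual, D. and Watson, M. (2007). Consistent estimation of the number of dynamic factors in a large $N$ and $T$ panel. \emph{J. Bus. Econom. Statist.} 25.

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6.

Bai, J. (2003). Inferential theory for factor models of large dimensions. \emph{Econometrica} 71.

Bai, J. and Liao, Y. (2013). Statistical inferences using large estimated covariances for panel data and factor models. arXiv:1307.2662.

Bai, J. and Ng, S. (2002). Determining the number of factors in approximate factor models. \emph{Econometrica} 70.

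Bai, J. and Ng, S. (2007). Determining the number of primitive shocks in factor models. \emph{J. Bus. Econom. Statist.} 25.

Bai, J. and Ng, S. (2023). Approximate factor models with weaker loadings. \emph{J. Econometrics} 235.

Barigozzi, M. and Cho, H. (2020). Consistent estimation of high-dimensional factor models when the factor number is over-estimated. \emph{Electron. J. Stat.} 14.

Barigozzi, M., Cho, H. and Owens, D. (2024). FNETS: factor-adjusted network estimation and forecasting for high-dimensional time series. \emph{J. Bus. Econom. Statist.} 42.

Bing, X., Ning, Y. and Xu, Y. (2022). Adaptive estimation in multivariate response regression with hidden variables. \emph{Ann. Statist.} 50.

Brown, R., Durbin, J. and Evans, J. (1975). Techniques for testing the constancy of regression relationships over time. \emph{J. R. Stat. Soc. B} 37.

Chamberlain, G. and Rothschild, M. (1983). Arbitrage, factor structure, and mean-variance analysis on large asset markets. \emph{Econometrica} 51.

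Davidson, K. and Szarek, S. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces} I.

Foerster, A., Sarte, P.-D. and Watson, M. (2011). Sectoral versus aggregate shocks. \emph{J. Polit. Econ.} 119.

Forni, M., Hallin, M., Lippi, M. and Reichlin, L. (2000). The generalized dynamic-factor model: identification and estimation. \emph{Rev. Econ. Stat.} 82.

Gao, Z. and Tsay, R. (2022). Modeling high-dimensional time series: a factor model with dynamically dependent factors and diverging eigenvalues. \emph{J. Amer. Statist. Assoc.} 117.

Greenaway-McGrevy, R., Han, C. and Sul, D. (2012). Estimating the number of common factors in serially dependent approximate factor models. \emph{Econom. Lett.} 116.

Ingster, Y. and Suslina, I. (2003). \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer.

Krampe, J. and Margaritella, L. (2021). Factor models with sparse VAR idiosyncratic components. arXiv:2112.07149.

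Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Ann. Statist.} 10.

Lin, J. and Michailidis, G. (2019). Approximate factor models with strongly correlated idiosyncratic errors. arXiv:1912.04123.

Lyu, Z. and Yuan, M. (2025). Weak factor analysis via temporally weighted PCA. arXiv:2508.15675.

Miao, K., Phillips, P. C. B. and Su, L. (2023). High-dimensional VARs with common factors. \emph{J. Econometrics} 233.

Mlikota, M. (2026). Factors as transmission patterns. arXiv:2612.03805.
\par\endgroup

\appendix
\section{Proofs for Statistical Error Bounds.}

In this appendix, $\lesssim$ hides constants depending only on $(\alpha,C_0,K,d,D)$. We use Markov's inequality and Lemma \ref{lem:energy} a bounded number of times, at levels summing to at most $\alpha$, and work on the intersection of the resulting events. The constant in \eqref{signal} is chosen last, so $\omega/\theta$ may be taken as small as needed.

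We use two elementary facts. First, for any matrix $\bZ$ and any $a>0$,
\begin{equation}\label{shrink}
\|(I+\bZ\bZ^\top/a)^{-1/2}\bZ\|^2\le a ,
\end{equation}
because a singular value $x$ is mapped to $x/\sqrt{1+x^2/a}$. Second, when $\wh K=K$,
\[
s:=\|\wh P-P\|=\|P^\perp\wh V\|=\|(I-\wh P)V\| .
\]

\begin{proof}[Proof of Theorem \ref{thm:lag}]
Put $A=[A_1,\dots,A_D]$. Then
\[
M^{1/2}\bX=M^{1/2}\bF\Lambda^\top+\mathbf N,\qquad \mathbf N=M^{1/2}(\bX_-A^\top+\bE).
\]
By \eqref{shrink}, $\|\mathbf N\|\le\sqrt p\,\|A\|+\|\bE\|\lesssim\sqrt{T\omega}$. The singular values of $M^{1/2}\bX$ are $(T\wh\mu_k)^{1/2}$. Weyl's inequality gives $\wh\mu_{K+1}\lesssim\omega$, which settles the case $K=0$.

Let $K\ge1$. We have $\E\|\bE\|_\F^2\le\min(T,p)\,\E\|\bE\|^2\lesssim Tp$, and so
\[
\theta\,\E\|\bF\|_\F^2\le\E\|\bX-\bX_-A^\top-\bE\|_\F^2\lesssim Tp .
\]
Thus $\E\|\bF\|_\F^2\lesssim T^2\omega/\theta$. Lemma \ref{lem:energy} applies with $\bZ=\bX_-/\sqrt p$ and gives $\sigma_K(M^{1/2}\bF\Lambda^\top)\gtrsim\sqrt{T\theta}$. By Weyl's inequality, $\wh\mu_K\gtrsim\theta$, and \eqref{signal} yields $\wh K=K$.

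Finally, $P^\perp\bX^\top M^{1/2}=P^\perp\mathbf N^\top$. Multiplying by the leading $K$ left singular vectors of $M^{1/2}\bX$ gives $(T\wh\mu_K)^{1/2}\|P^\perp\wh V\|\le\|\mathbf N\|$. Hence $s^2\lesssim\omega/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:afm}]
Part (a) follows from Lemma \ref{lem:reduce} and Theorem \ref{thm:lag}. We prove (b) in five parts, with $\bF$ built from $f_t$. Since $\theta\le C_0p$, condition \eqref{signal} makes both $T$ and $\theta$ large.

\paragraph{Part (i): preliminary bounds.} Let $Q=I-VW^\top$, so that $QV=0$. Let $G=[B_1Q,\dots,B_dQ,0,\dots,0]\in\R^{p\times Dp}$ and $\wt e_t=\epsilon_t+\sum_jB_jVW^\top u_{t-j}$. Since $QX_t=Qu_t$,
\begin{equation}\label{Urep}
\bU=\bX_-G^\top+\wt\bE=\bU_-G^\top+\wt\bE,\qquad \|G\|\lesssim1,\qquad\|\wt\bE\|^2\lesssim T+p .
\end{equation}
We also have $\|\bF_j\|^2+\|\bU_jW\|^2\lesssim T$ for $0\le j\le D$. By \eqref{shrink} and \eqref{Urep},
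\begin{equation}\label{MU}
\|M^{1/2}\bU\|^2\lesssim T+p .
\end{equation}
Hence $\wh\mu_1\lesssim\theta$. With part (a), this gives $\rho\asymp T+\sqrt{Tp\theta}$.

By (A3), any matrix $\mathbf G$ that is a function of $\{u_t\}$ satisfies $\E\|\mathbf G^\top\bF_j\|_\F^2\le C_0\E\|\mathbf G\|_\F^2$. Let $\mathcal P$ project on the column space of $[\bU,\bU_-]$, whose dimension is at most $(D+1)p$. Then
\begin{equation}\label{indep}
\|\bU^\top\bF\|^2\lesssim Tp,\qquad \|\mathcal P\bF_j\|^2\lesssim p\quad(0\le j\le D).
\end{equation}

\paragraph{Part (ii): the lagged factors have full rank.} For $1\le j\le D$, apply Lemma \ref{lem:energy} to the process $f_{t-j}$, with filtration $\cF_{t-j}$ and regressors $(f_{t-j-1},\dots,f_{t-D})$. Recall that $y^\top(I+\bZ\bZ^\top)^{-1}y\le\|y+\bZ b\|^2+\|b\|^2$ for every $b$. So every $c=(c_1,\dots,c_D)\in\R^{KD}$ satisfies
\[
\sqrt T\,\|c_j\|\lesssim\Big\|\sum_{i\ge j}\bF_ic_i\Big\|+\|c\|\lesssim\|\bF_-c\|+\|c\|+\sqrt T\sum_{i<j}\|c_i\| .
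\]
Induction on $j$ gives $\sqrt T\|c\|\lesssim\|\bF_-c\|+\|c\|$. As $T$ is large,
\begin{equation}\label{Fmin}
\sigma_{KD}(\bF_-)\gtrsim\sqrt T .
\end{equation}

\paragraph{Part (iii): the cross term.} We claim that
\begin{equation}\label{cross}
\|\bU^\top M\bF\|\lesssim\sqrt{Tp}+T/\sqrt\theta .
\end{equation}
By \eqref{shrink}, $\|G\bX_-^\top M\bF\|\lesssim\sqrt{Tp}$. By \eqref{Urep}, it remains to bound $\wt\bE^\top My$ for each column $y$ of $\bF$. Let $C_1$ be a large constant. If $T\le C_1p$, then $\|\wt\bE\|\|y\|\lesssim\sqrt{Tp}$ suffices. Assume $T>C_1p$.

Let $\wh b$ minimize $\|y-\bX_-b\|^2+p\|b\|^2$. Then $My=y-\bX_-\wh b$ and $\|\bX_-\wh b\|\le\|y\|$. Define
\[
c=(I_D\otimes\Lambda^\top)\wh b,\qquad g=y-\bF_-c,\qquad b'=\big(I_D\otimes W(\Lambda^\top V)^{-1}\big)c .
\]
Since $\Lambda^\top W=\Lambda^\top V$, we have $(I_D\otimes\Lambda^\top)b'=c$. Therefore $y-\bX_-b=g-\bU_-b$ for both $b=\wh b$ and $b=b'$.

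Put $|b|_*^2=\|\bU_-b\|^2+p\|b\|^2$. Then $|b'|_*\lesssim\|c\|\sqrt{T/\theta}$. Comparing the objective at $\wh b$ and at $b'$ gives
\[
|\wh b|_*^2-|b'|_*^2\le2g^\top\bU_-(\wh b-b')\le2\|\mathcal Pg\|\,(|\wh b|_*+|b'|_*),
\]
so $|\wh b|_*\le|b'|_*+2\|\mathcal Pg\|$. With \eqref{indep},
\begin{equation}\label{boot}
\|\mathcal Pg\|+\|\bU_-\wh b\|\lesssim(1+\|c\|)\big(\sqrt p+\sqrt{T/\theta}\big).
\end{equation}
By \eqref{Fmin}, $\sqrt T\|c\|\lesssim\|\bF_-c\|\le\|y\|+\|\bU_-\wh b\|$. Insert \eqref{boot}. Since $p/T$ and $1/\theta$ are small, we obtain $\|c\|\lesssim1$.

The columns of $\wt\bE$ lie in the range of $\mathcal P$, by \eqref{Urep}. Hence
\[
\|\wt\bE^\top My\|\le\|\wt\bE\|\big(\|\mathcal Pg\|+\|\bU_-\wh b\|\big)\lesssim\sqrt T\big(\sqrt p+\sqrt{T/\theta}\big),
\]
which proves \eqref{cross}.

\paragraph{Part (iv): the loading space.} The eigenvector equation gives
\[
T\,P^\perp\wh V\operatorname{diag}(\wh\mu_1,\dots,\wh\mu_K)=P^\perp\bU^\top M(\bF\Lambda^\top+\bU)\wh V .
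\]
By \eqref{MU} and \eqref{cross}, $T\theta s\lesssim\sqrt{Tp\theta}+T+p$. Since $p\le T\theta$,
\begin{equation}\label{sbound}
T\theta s\lesssim\sqrt{Tp\theta}+T\asymp\rho .
\end{equation}
This proves \eqref{rateP}. It also gives $\|\Theta(I-\wh P)\|^2\lesssim T\theta s^2\lesssim T+p$.

\paragraph{Part (v): the common component.} We have $\wh V^\top W=\wh V^\top V+\wh V^\top P^\perp W$. Its smallest singular value is at least $\sqrt{1-s^2}-C_0s\ge1/2$. Set $\wh W=W(\wh V^\top W)^{-1}$. Then $\|\wh W\|\lesssim1$, $\|\bU\wh W\|\lesssim\sqrt T$ and $\wh P\wh W=\wh V$. It follows that $\bX\wh V=(\Theta+\bU-\bY)\wh W$.

Write $M'=(I+\bY\bY^\top/\rho)^{-1}$, so that $I-M'=M'\bY\bY^\top/\rho$. Using $\wh P(I-\wh W\wh V^\top)=0$, we obtain the identity
\[
\wh\Theta-\Theta=M'(\bU-\bY)\wh W\wh V^\top-M'\bY\,\frac{\bY^\top\Theta}{\rho}\,\wh W\wh V^\top-\Theta(I-\wh P)(I-\wh W\wh V^\top).
\]
By \eqref{indep} and \eqref{sbound},
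\[
\|\bY^\top\Theta\|\le\|\bU^\top\bF\|\|\Lambda\|+\|\Theta(I-\wh P)\|\|\Theta\|\lesssim\sqrt{Tp\theta}+T\theta s\lesssim\rho .
\]
Therefore $\|\wh\Theta-\Theta\|^2\lesssim T+p+\|M'\bY\|^2$. By \eqref{shrink}, $\|M'\bY\|^2\le\min(\|\bY\|^2,\rho)$. Moreover $\|\bY\|\le\|\bU\|+\|\Theta(I-\wh P)\|\lesssim\sqrt{\nu T+p}$. Thus
\[
\|\wh\Theta-\Theta\|^2\lesssim T+p+\min\{\nu T,\sqrt{Tp\theta}\}.
\]
The matrix $\wh\Theta-\Theta$ has rank at most $2K$, and \eqref{rateT} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The bounds in the previous proof now hold in the $O_P$ sense, and $\wh K=K$ with probability tending to one. Put $r=1/p+T^{-1/2}$. Let $\mathcal G_t$ be generated by the whole process $\{u_s\}$ and by $\{f_s\}_{s\le t}$. Then $\eta_t$ is independent of $\mathcal G_{t-1}$. Let $\wt\bF=\mathcal C^{-1}\bF$ and $\wt\bU=\mathcal C^{-1}\bU$, and let $\bu_i$ and $\wt\bu_i$ be the columns of $\bU$ and $\wt\bU$. By \eqref{MU}, $\|\wt\bU\|^2=O_P(T+p)$.

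\paragraph{Part (i): the estimated shocks.} Let $H_0=\Lambda^\top\wh V/\sqrt p$, so that $\|H_0\|+\|H_0^{-1}\|=O_P(1)$. By \eqref{rateT},
\[
\|\wh\bF-\bF H_0\|+\|\wh\bF_--\bF_-(I_D\otimes H_0)\|=O_P(\sqrt{Tr}).
\]
The pre-sample values contribute only $O_P(1)$ here. By \eqref{Fmin}, the projections on the column spaces of $\wh\bF_-$ and $\bF_-$ differ by $O_P(\sqrt r)$. The martingale $\bF_-^\top\be$ is $O_P(\sqrt T)$, so the projection of $\be$ on the column space of $\bF_-$ is $O_P(1)$. Hence the residual matrix of the fitted VAR is $\be H_0+O_P(\sqrt{Tr})$. Since $\be^\top\be/T\to I$, normalizing gives a matrix $O$ with
\begin{equation}\label{shocks}
\|\wh\be-\be O\|_\F^2=O_P(Tr),\qquad O^\top O\to I\ \text{ in probability}.
\end{equation}

\paragraph{Part (ii): the rotation.} With $H=\wh\be^\top\wt\bF/T$, we have exactly
\[
\wh\lambda_i-H\lambda_i=\wh\be^\top\wt\bu_i/T ,
\]
and $\|H\|\le\|\bF\|/\sqrt T=O_P(1)$. As in the proof of Lemma \ref{lem:energy}, the rows of $\wt\bF$ are $\gamma_t^{-1/2}(\eta_t+m_t)^\top$. Here $\gamma_t\ge1$ and $m_t$ are $\mathcal G_{t-1}$-measurable, and $\E\sum_t\|m_t\|^2/\gamma_t=O(T)$. A variance computation gives $\be^\top\wt\bF=(\sum_t\gamma_t^{-1/2})I+O_P(\sqrt T)$. By Jensen's inequality,
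\[
T^{-1}\sum_t\gamma_t^{-1/2}\ge\big(1+\|\bX_-\|_\F^2/(Tp)\big)^{-1/2}.
\]
Together with \eqref{shocks}, this gives $\|H^{-1}\|=O_P(1)$.

\paragraph{Part (iii): the remainders.} Define
\[
M_0=\big(I+\bX_-(I_D\otimes P^\perp)\bX_-^\top/p\big)^{-1},\qquad q_i=\bu_i^\top M_0\bu_i .
\]
These are functions of $\{u_t\}$ alone. The difference $M_0-M$ is positive semidefinite and has rank at most $KD$. In particular, $q_i\ge\|\wt\bu_i\|^2$. Since $G=G(I_D\otimes P^\perp)$, the proof of \eqref{MU} also applies to $M_0$. Hence
\[
\sum_i\big(q_i-\|\wt\bu_i\|^2\big)\le KD\,\|\bU^\top M_0\bU\|=O_P(T+p).
\]
Next, $\bR(I-\wh P)-\wt\bU=\mathcal C^{-1}\Theta(I-\wh P)-\wt\bU\wh P$ has rank at most $2K$ and squared norm $O_P(T+p)$. With \eqref{shocks}, we get
\[
\sum_i\big(\sqrt T\wh\sigma_i-\|\wt\bu_i\|\big)^2=O_P(T+p),\qquad
\sum_i\|(\wh\be-\be O)^\top\wt\bu_i\|^2=O_P\big(Tr(T+p)\big).
\]
Let $T\zeta_i$ be the sum of the $i$th terms of these three sums. Then
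\[
p^{-1}\sum_i\zeta_i=O_P\big(r+T/p^2+\sqrt T/p\big)=o_P(1).
\]
So $p^{-1}\sum_i\E\min(1,\zeta_i)\to0$. By Markov's inequality over the index $i$, there are nonrandom sets $\mathcal I$ with $|\mathcal I|/p\to1$ and $\max_{i\in\mathcal I}\E\min(1,\zeta_i)\to0$.

\paragraph{Part (iv): the limit.} Take any sequence $i\in\mathcal I$. We have $\|\wt\bu_i\|^2\le\|\bu_i\|^2=O_P(T)$. Lemma \ref{lem:energy}, applied to $F_t=u_{it}$, gives $T/\|\wt\bu_i\|^2=O_P(1)$. Hence $\|\wt\bu_i\|^2/q_i\to1$ and $T\wh\sigma_i^2/q_i\to1$ in probability, and
\[
T(\wh\lambda_i-H\lambda_i)/\sqrt{q_i}=O^\top\xi+o_P(1),\qquad \xi=\be^\top\wt\bu_i/\sqrt{q_i},
\]
with the convention $0/0=0$. The $t$th entry of $\wt\bu_i/\sqrt{q_i}$ is $\mathcal G_{t-1}$-measurable, and the squares of the entries sum to at most one. Successive conditioning gives, for every $a\in\R^K$,
\[
\E\exp\Big(\mathrm i\,a^\top\xi+\tfrac12\|a\|^2\|\wt\bu_i\|^2/q_i\Big)=1 .
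\]
By bounded convergence, $\E e^{\mathrm i a^\top\xi}\to e^{-\|a\|^2/2}$. Thus $\|O^\top\xi\|^2\Rightarrow\chi_K^2$. The sequence $i$ was arbitrary, so the convergence is uniform over $\mathcal I$.
\end{proof}

\section{Proofs for Lower Bounds.}

Put $T'=T+D\le2T$. Throughout, the $f_t$ are independent $\mathcal N(0,1)$, and $\epsilon_t\sim\mathcal N(0,I_p)$ independently over $t$ unless stated otherwise. We use two standard facts.

\begin{itemize}
\item[(F1)] For an $a\times b$ standard Gaussian matrix with $a\ge b$, each of the events $\sigma_1\le\sqrt a+\sqrt b+x$ and $\sigma_b\ge\sqrt a-\sqrt b-x$ has probability at least $1-e^{-x^2/2}$ (Davidson and Szarek, 2001).
\item[(F2)] If $\xi$ is Gaussian with covariance $S$, then $\mathbb P(\|\xi-a\|^2\ge\frac12\tr S)\ge1/12$ for every fixed $a$. By Anderson's (1955) inequality, the worst case is $a=\E\xi$. In that case the bound is the Paley--Zygmund inequality, since $\E\|\xi-\E\xi\|^4\le3(\tr S)^2$.
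\end{itemize}

\paragraph{An amplifying network.} Let $v_k=\sum_{l=0}^k4^l$. Choose integers $J\ge0$ and $n\ge m\ge1$ such that $v=v_J$ satisfies $3nv\le p$. Take $J+2$ blocks of $n$ coordinates and one receiving block of $m$ coordinates. They fit because $J+2\le2v$. All other coordinates are pure noise. For an $m\times n$ matrix $\Delta$, set
\[
u_t^{(0)}=\epsilon_t^{(0)},\qquad u_t^{(k)}=2u_{t-1}^{(k-1)}+\epsilon_t^{(k)}\quad(1\le k\le J+1),\qquad u_t^{\rm rec}=\Delta u_{t-1}^{(J)}+\epsilon_t^{\rm rec}.
\]
The transition matrix is nilpotent. For fixed $k$, the vectors $u_t^{(k)}$ are independent $\mathcal N(0,v_kI_n)$. The loadings will be supported on the receiving block.

Suppose $\|\Delta\|\le6$. Then $\|B_1\|\le7$. Summing geometric series and using (F1),
\[
\E\|u_t\|^2\lesssim p+nv\lesssim p,\qquad \E\|\bU\|^2\lesssim v(T+n)+T+p\lesssim vT+p ,
\]
with absolute constants. Also
\[
u_t^{\rm rec}-\tfrac12\Delta u_t^{(J+1)}=\epsilon_t^{\rm rec}-\tfrac12\Delta\epsilon_t^{(J+1)} .
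\]
So (A4) holds, with $W$ equal to $V$ on the receiving block and to $-\Delta^\top V/2$ on block $J+1$.

We give $\Delta$ independent $\mathcal N(0,1/n)$ entries. By (F1), $\|\Delta\|\le6$ with probability at least $1-e^{-8}$. Reveal the entire paths of all coordinates outside the receiving block. Let $\bS$ be the $T'\times n$ matrix with rows $(u_{t-1}^{(J)})^\top$ for $1-D\le t\le T$. Given the revealed paths, the $m$ idiosyncratic series of the receiving block are independent $\mathcal N(0,\Gamma)$ vectors in $\R^{T'}$, where $\Gamma=I+\bS\bS^\top/n$.

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
If $p<96T$, then $\theta\le1$ for small $c$. Take $B_1=0$. The one-factor model has the same law as the model with $K=0$ and $\operatorname{Cov}(\epsilon_t)=I+\Lambda\Lambda^\top$, and the claim follows.

If $p\ge96T$, use the network with $m=T'$, $n=16T'$ and the largest admissible $J$. Since $v_{J+1}\le5v_J$, we have $p/(480T)\le v\le p/T$. So \eqref{nu} holds with $\nu=1$, and $\kappa:=4\theta/v\le0.1$ for small $c$. Under the alternative, give the receiving block the loadings $\sqrt{\theta/m}\,\varsigma$, where $\varsigma$ is uniform on $\{\pm1\}^m$. By (F1), $\Gamma\succeq(v/4)I$ with probability at least $1-e^{-T'/2}$.

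On that event, we bound the conditional $\chi^2$ divergence between the two mixtures by the second moment method (Ingster and Suslina, 2003). Let $(\varsigma',f')$ be an independent copy of $(\varsigma,f)$, where $f=(f_t)\in\R^{T'}$, and put $\bar\varsigma=\varsigma^\top\varsigma'/m$. Then
\[
1+\chi^2=\E\exp\big(\theta\bar\varsigma\,f^\top\Gamma^{-1}f'\big)=\E\det\big(I-\theta^2\bar\varsigma^2\Gamma^{-2}\big)^{-1/2}\le\E e^{\kappa^2m\bar\varsigma^2}\le(1-2\kappa^2)^{-1/2}.
\]
We used $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$, and the fact that $\sqrt m\,\bar\varsigma$ is sub-Gaussian with variance proxy one. The conditional total variation distance is therefore at most $\frac12\sqrt{\chi^2}\le0.06$. Removing the conditioning and restricting both priors to $\|\Delta\|\le6$ adds at most $e^{-T'/2}+2e^{-8}$. The total is below $0.1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
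It suffices to treat each term of $r_P$ and $r_\Theta$ separately. The first three cases are standard and use $B_1=0$.

\paragraph{The term $1/p$.} Let $\Lambda=\sqrt\theta\,\iota_1$. Given the data, the first column of $\Theta$ is Gaussian with covariance $\frac\theta{1+\theta}I_T\succeq\frac12I_T$. By (F2), $\|\wt\Theta-\Theta\|_\F^2\ge T/4$ with probability at least $1/12$.

\paragraph{The terms $1/T$ and $p/(T\theta)$.} Let $\Lambda=(\sqrt\theta,\xi^\top)^\top$ with $\xi\sim\mathcal N(0,I_{p-1}/T)$, and reveal $f\in\R^{T'}$. The posterior covariance of $\xi$ is $(T+\|f\|^2)^{-1}I$. With probability at least $0.98$, we have both $\|\xi\|^2\le100p/T\le100\theta$ and $T/2\le\|\bF\|^2\le\|f\|^2\le2T$. By (F2), for any estimator $\wt\xi$, these events and $\|\wt\xi-\xi\|^2\ge(p-1)/(6T)$ hold together with probability above $1/20$.

Given $\wt\Theta$, let $\wt\xi$ consist of the last $p-1$ entries of $\wt\Theta^\top\bF/\|\bF\|^2$. Then $\|\wt\Theta-\Theta\|_\F^2\ge\|\bF\|^2\|\wt\xi-\xi\|^2\gtrsim p$.

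Given $\wt P$, note that $\xi=\sqrt\theta\,P_{2:p,1}/P_{11}$ and $P_{11}\ge1/101$. So $\wt\xi=\sqrt\theta\,\wt P_{2:p,1}/\max(\wt P_{11},1/101)$ satisfies $\|\wt\xi-\xi\|\lesssim\sqrt\theta\,\|\wt P-P\|$. Hence $\|\wt P-P\|^2\gtrsim p/(T\theta)$.

\paragraph{The term $1/\theta^2$.} Let $\Lambda=\sqrt\theta\,\iota_1$ and $\Lambda'=\Lambda+\iota_2/\sqrt\theta$. The matrix $\Omega=\Lambda'\Lambda'^\top-\Lambda\Lambda^\top$ has norm at most $2$. The model with loadings $\Lambda$ and error covariance $3I+\Omega$ has the same law as the model with loadings $\Lambda'$ and error covariance $3I$. Their projections are $(1+\theta^2)^{-1/2}$ apart. Under one of the two models, $\wt P$ errs by half this distance with probability at least $1/2$.

\paragraph{The last term of $r_\Theta$.} Let $w=\min\{\nu,\sqrt{p\theta/T}\}$, and note that $w\le\theta\le p$. We must show that $\|\wt\Theta-\Theta\|_\F^2\gtrsim Tw$. Let $C_1$ be a large constant depending on $D$. If $w\le C_1\omega$, the first two cases suffice.

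Otherwise, choose $J$ with $w/500\le v\le w/100$, and take $m=1$ and $n=\lceil Tv/\theta\rceil$. Then $n\le T/16$ and $nv\le Tv^2/\theta+v\le p/3$. So the network is admissible and satisfies \eqref{nu}. Give the receiving coordinate the loading $\sqrt\theta$.

The posterior covariance of $\sqrt\theta f\in\R^{T'}$ is $S=(\theta^{-1}I+\Gamma^{-1})^{-1}\preceq\theta I$. By (F1), $\sigma_n(\bS)^2\ge vT/4$ with probability at least $0.99$. On that event, $\Gamma$ has $n$ eigenvalues of size at least $vT/(4n)$, and
\[
\tr S\ge\frac n2\min\Big\{\theta,\frac{vT}{4n}\Big\}\ge\frac{vT}8 .
\]
Discarding the $D$ pre-sample dates lowers the trace by at most $D\theta\le Dp$. This is at most $vT/16$ for large $C_1$. By (F2), with probability at least $1/12-0.01-e^{-8}>1/20$, the model lies in $\mathcal M(\theta,\nu)$ and $\|\wt\Theta-\Theta\|_\F^2\ge vT/32$.
\end{proof}

\section{Proofs for Lemmas.}

\begin{proof}[Proof of Lemma \ref{lem:random}]
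Let $Q$ project on the eigenvectors of $\E(u_tu_t^\top)$ with eigenvalue at most $2C_0$. The trace bound gives $\tr Q\ge p/2$. After rescaling, $\Lambda=\mathbf 1\mu^\top+\Xi$, where the rows of $\Xi$ are centered with covariance $\Psi\succ0$. The entries of $\Xi^\top Q\Xi$ and $\Xi^\top Q\mathbf 1$ have variance $O(p)$, so
\[
\Lambda^\top Q\Lambda\succeq(\tr Q)\Psi+O_P(\sqrt p).
\]
Also $\Lambda^\top\Lambda/p\to\Psi+\mu\mu^\top$ in probability. Hence $V^\top QV\succeq cI$ with probability tending to one, for some $c>0$ depending only on the law of the rows. Take $W=QV(V^\top QV)^{-1}$. Then $W^\top V=I$, $\|W\|^2\le1/c$ and $\E\|W^\top u_t\|^2\le2C_0K/c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Write $I+\bZ\bZ^\top=\mathcal L\operatorname{diag}(\gamma_t)\mathcal L^\top$, with $\mathcal L$ lower triangular and with unit diagonal. The pivot $\gamma_t$ and the $t$th row of $\mathcal L^{-1}$ depend only on the leading $t\times t$ block, so they are $\cF_{t-1}$-measurable. Moreover $1\le\gamma_t\le1+\|z_t\|^2$. The $t$th row of $\mathcal L^{-1}\bF$ is therefore $(\eta_t+m_t)^\top$, where $m_t$ is $\cF_{t-1}$-measurable, and
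\[
\mathbf J:=\bF^\top(I+\bZ\bZ^\top)^{-1}\bF=\sum_t\gamma_t^{-1}(\eta_t+m_t)(\eta_t+m_t)^\top .
\]
Let $\phi=\E\|\bF\|_\F^2$. We have $\tr\mathbf J\le\|\bF\|_\F^2$ and $T/C_0\le\sum_t\E\|\eta_t\|^2\le\phi$. It follows that $\E\sum_t\|m_t\|^2/\gamma_t\le4\phi$.

Put $R=1+8C_0/\alpha$. Let $\chi_t$ be the indicator of the $\cF_{t-1}$-measurable event
\[
\{1+\|z_t\|^2\le R,\ \ \E(\|\eta_t\|^4\mid\cF_{t-1})\le R\}.
\]
Markov's inequality gives $\mathbb P(\chi_t=0)\le\alpha/4$. Hence $\sum_t\chi_t\ge T/2$ with probability at least $1-\alpha/2$. Since $\chi_t\le R/\gamma_t$,
\[
R\,\mathbf J\succeq C_0^{-1}\Big(\sum_t\chi_t\Big)I+N_1+N_2+N_2^\top ,
\]
where
\[
N_1=\sum_t\chi_t\big\{\eta_t\eta_t^\top-\E(\eta_t\eta_t^\top\mid\cF_{t-1})\big\},\qquad N_2=\sum_t\chi_t\eta_tm_t^\top .
\]
Both are sums of martingale differences, so $\E\|N_1\|_\F^2\le RT\le RC_0\phi$ and $\E\|N_2\|_\F^2\le4R^{3/2}\phi$. If $\phi\le T^2/C'$ with $C'$ large, then $\|N_1\|+2\|N_2\|\le T/(4C_0)$ with probability at least $1-\alpha/2$. On the two events, $\mathbf J\succeq T/(4C_0R)\,I$.
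\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
For $K=0$, take $A_j=B_j$ for $j\le d$ and $A_j=0$ otherwise. Let $K\ge1$. Put $\mathcal B(z)=I-\sum_jB_jz^j$ and $a(z)=V^\top\mathcal B(z)V$, so that $a(0)=I_K$. With $\operatorname{adj}$ denoting the adjugate, define
\[
\Pi(z)=P^\perp\big\{\det a(z)\,I_p-\mathcal B(z)V\operatorname{adj}a(z)\,V^\top\big\}.
\]
This polynomial has degree at most $Kd$, and $\Pi(0)=P^\perp$. Since $\operatorname{adj}a(z)\,a(z)=\det a(z)\,I_K$, it satisfies
\[
\Pi(z)\mathcal B(z)V=0 .
\]
On $|z|=1$ we have $\|\mathcal B(z)\|\le1+dC_0$ and $\|\Pi(z)\|\le2(1+dC_0)^K$. By Cauchy's formula, the coefficients of $\Pi$ and of $\Pi\mathcal B$ are bounded in operator norm by a constant depending only on $(C_0,K,d)$.

Write $\Pi(z)\mathcal B(z)=P^\perp-\sum_{j=1}^DA_jz^j$, and let $L$ be the lag operator. The filter $\Pi(L)\mathcal B(L)$ annihilates $\Lambda f_t$, so
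\[
P^\perp X_t=\sum_{j=1}^DA_jX_{t-j}+\Pi(L)\epsilon_t .
\]
For the other component,
\[
PX_t=\Lambda F_t+P\epsilon_t,\qquad F_t=f_t+(\Lambda^\top\Lambda)^{-1}\Lambda^\top\sum_{j=1}^dB_ju_{t-j}.
\]
Adding the two equations gives \eqref{lag} with $e_t=P\epsilon_t+\Pi(L)\epsilon_t$. The process $F_t$ has the same innovations as $f_t$. The moment bounds in (L) follow from (A1) and (A2).
\end{proof}

\end{document}
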